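\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
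\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Quadratic forms and the relative Novikov conjecture]{Quadratic forms, Bott periodicity and the relative Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Tian, Xie and Yu proved that the relative Baum--Connes assembly map of a homomorphism $h\colon G\to\Gamma$ is injective if $\Gamma$ coarsely embeds into Hilbert space and the finite extensions of $\ker(h)$ in $G$ satisfy the Baum--Connes conjecture with coefficients. We give a short proof of the maximal and reduced forms of this theorem. It uses only finite-dimensional Bott periodicity and properties of the ordinary assembly map that hold for every group. We also recover the application to the relative Novikov conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Novikov conjecture predicts that an orientation-preserving homotopy equivalence between closed manifolds preserves their higher signatures. For compact manifolds with boundary, one asks the same of homotopy equivalences of pairs and of the signatures defined by relative group cohomology. This is the relative Novikov conjecture. Deng, Tian, Xie and Yu \cite{DTXY} approached it by proving that two relative assembly maps are injective for a large class of group homomorphisms. We give here a short proof of their injectivity theorems.

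Let $h\colon G\to\Gamma$ be a homomorphism of countable discrete groups, such as $\pi_1(\partial M)\to\pi_1(M)$. The relative assembly maps arise by taking mapping cones of $h$ on both sides of the Baum--Connes map. The hypothesis on the kernel is the following.

\begin{defn}[\cite{DTXY}]
The homomorphism $h$ has the \emph{maximal} (resp.\ \emph{reduced}) \emph{good kernel property} if every subgroup of $G$ that contains $\ker(h)$ with finite index has a bijective maximal (resp.\ reduced) assembly map for all coefficient algebras.
\end{defn}

\begin{eg}\label{eg}
An injective homomorphism has both properties, because assembly is bijective for finite groups. More generally, an a-T-menable kernel gives both properties \cite{HK}. A hyperbolic kernel gives the reduced one \cite{La}.
\end{eg}

\begin{thmx}[{\cite[Theorem A]{DTXY}}]\label{thmA}
If $\Gamma$ coarsely embeds into Hilbert space and $h$ has the maximal good kernel property, then
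\[
\mu_{max}\colon K_*^{G,\Gamma}(\uE G,\uE\Gamma)\to K_*(C^*_{max}(G,\Gamma))
\]
is injective.
\end{thmx}

Reduced group $C^*$-algebras are not functorial. To define a reduced relative algebra, one fixes a trace-preserving embedding $\phi$ of $C^*_{red}(G)$ into a $\mathrm{II}_1$-factor $\cM$ and uses $\cM$ as coefficients.

\begin{thmx}[{\cite[Theorem B]{DTXY}}]\label{thmB}
If $\Gamma$ coarsely embeds into Hilbert space and $h$ has the reduced good kernel property, then
\[
\mu_{red}\colon K_*^{G,\Gamma}(\uE G,\uE\Gamma,\cM)\to K_*(C^*_{red}(G,\Gamma,\cM))
\]
is injective.
\end{thmx}

For a single coarsely embeddable group, injectivity is due to Yu \cite{Yu} and Skandalis--Tu--Yu \cite{STY}. Kubota \cite[Section 6]{Ku} obtained a version of Theorem \ref{thmA} under stronger hypotheses on the kernel, assuming that $\Gamma$ has a $\gamma$-element. For coarsely embeddable groups this element is supplied by \cite{Tu04,EM}, which rest on Tu's extension of the Higson--Kasparov theorem to groupoids \cite{Tu99}. Tian, Xie and Yu \cite{TXY} treat pairs of coarsely embeddable groups, with a different relative algebra. We use none of these results. Our proof makes two simplifications.

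The first concerns the proper algebra attached to a coarse embedding. In \cite{DTXY} one compactifies $\Gamma$, passes to probability measures, and builds a continuous field of Hilbert spaces from a function of negative type. One then applies the inductive limit construction of \cite{HKT} to each fibre and defines the Bott map as an asymptotic morphism. We replace these steps by one convex set $Z$ of quadratic forms, on which $\Gamma$ acts by relabelling the variables. The Clifford algebras of these forms give a proper $\Gamma$-algebra $\cA$, and the Bott element is a single bounded multiplier of $\cA$. In finitely many variables it is the classical Bott element. No Dirac element or infinite-dimensional periodicity theorem is needed.

The second is that we never extend the Bott map to mapping cones, so no relative Bott periodicity is needed either. As noted in \cite{TXY}, the five lemma does not apply directly, since the assembly map $\mu_G$ need not be surjective. However, its composite with the Bott map is bijective, and this is enough for a diagram chase. The same argument proves Theorems \ref{thmA} and \ref{thmB}.

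Several ideas are borrowed. Mapping to a proper algebra by a Bott element is Kasparov's method \cite{Ka88}, and $\cA$ is a variant of the algebras of \cite{HKT,HK,Tu99}. Gong, Wu and Yu \cite{GWY} also define such algebras by Clifford-valued sections. The use of convexity to deal with finite subgroups is Higson's \cite{Hi}. Pulling back a single class from $\Gamma$ to $G$ is common to \cite{Ku,DTXY}, and the cutting and pasting in Proposition \ref{prop:single} follows \cite{DTXY}. Our contribution is the construction from quadratic forms, which we have not found in the literature, and the resulting shorter argument.

Combined with classical surgery theory, and with the JSJ decomposition for hyperbolic kernels, the proof also yields the geometric application.

\begin{thmx}[{\cite[Theorem D]{DTXY}}]\label{thmC}
Let $(M,\partial M)\to(M',\partial M')$ be an orientation-preserving homotopy equivalence of pairs between compact connected oriented smooth manifolds with connected boundaries. Suppose that $\pi_1(M)$ coarsely embeds into Hilbert space and that the kernel of $\pi_1(\partial M)\to\pi_1(M)$ is a-T-menable or hyperbolic. Then the equivalence preserves all relative higher signatures.
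\end{thmx}

Section \ref{sec:ass} collects what we need about assembly maps. Section \ref{sec:bott} constructs $\cA$ and its Bott element. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:main}, and Theorem \ref{thmC} in Section \ref{sec:app}.

\section{Relative assembly maps}\label{sec:ass}

In this section we recall the relative assembly maps and state the standard properties of the ordinary one. Groups are countable and discrete, and tensor products of $C^*$-algebras are spatial.

\subsection{Relative group $C^*$-algebras}\label{sec:rel}
We treat two cases at once.
\begin{itemize}
\item In the \emph{maximal case}, $C^*(G,D)$ denotes the maximal crossed product, $B=\bC$, and $\phi(g)=1$ for all $g\in G$.
\item In the \emph{reduced case}, $C^*(G,D)$ denotes the reduced crossed product, $B=\cM$, and $\phi\colon C^*_{red}(G)\to\cM$ is the given embedding, which is unital.
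\end{itemize}
All groups act trivially on $B$. A $\Gamma$-algebra $D$ is a $G$-algebra through $h$, and there is a nondegenerate $*$-homomorphism
\begin{equation}\label{eq:hD}
h_D\colon C^*(G,D\otimes B)\to C^*(\Gamma,D\otimes B\otimes B),\qquad xg\mapsto (x\otimes\phi(g))\,h(g).
\end{equation}
In the maximal case it exists by universality. In the reduced case, let $\Gamma\times G$ act on $D\otimes B$ through $\Gamma$. The injection $g\mapsto(h(g),g)$ induces a map from $C^*_{red}(G,D\otimes B)$ to
\[
C^*_{red}(\Gamma\times G,D\otimes B)=C^*_{red}(\Gamma,D\otimes B)\otimes C^*_{red}(G),
\]
and $h_D$ is its composite with $1\otimes\phi$. For $D=\bC$ this is the map used in \cite{DTXY}.

The relative group $C^*$-algebra $C^*(G,\Gamma,B)$ is the suspended mapping cone of $h_\bC$. Recall that $K^G_*(\uE G,B)$ is the direct limit of the $K$-groups of the equivariant localization algebras of the Rips complexes of $G$. Evaluation at time zero induces the Baum--Connes assembly map $\mu_G$ \cite{BCH,WY}. The map $h$ induces homomorphisms of localization algebras lying over the stabilization of $h_\bC$. Their suspended mapping cones define the relative $K$-homology, and evaluation defines the relative assembly map $\mu$. This is $\mu_{max}$ or $\mu_{red}$, according to the case.

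We use only one consequence of these definitions. The mapping cone sequences form a commutative diagram with exact rows:
\begin{equation}\label{eq:ladder}
\begin{tikzcd}[column sep=1.1em,cells={font=\footnotesize}]
K_n^G(\uE G,B)\ar[r,"h_*"]\ar[d,"\mu_G"]&
K_n^\Gamma(\uE\Gamma,B\otimes B)\ar[r,"j"]\ar[d,"\mu_\Gamma"]&
K_n^{G,\Gamma}(\uE G,\uE\Gamma,B)\ar[r,"\partial"]\ar[d,"\mu"]&
K_{n-1}^G(\uE G,B)\ar[d,"\mu_G"]\\
K_n(C^*(G,B))\ar[r,"h_*"]&
K_n(C^*(\Gamma,B\otimes B))\ar[r,"j"]&
K_n(C^*(G,\Gamma,B))\ar[r,"\partial"]&
K_{n-1}(C^*(G,B)).
\end{tikzcd}
\end{equation}

\subsection{The ordinary assembly map}
The following properties of
\[
\mu_G\colon K_*^G(\uE G,D)\to K_*(C^*(G,D))
\]
hold for every group $G$ and for both completions. In (P1)--(P3) the algebras are separable.
\begin{enumerate}
\item[(P1)] \emph{Naturality} \cite{Ka88,BCH}. A class $x\in KK_i^G(D,D')$ acts on the source by Kasparov product and on the target by product with its descent, and $\mu_G$ intertwines these maps. In particular, $\mu_G$ respects the six-term sequences of extensions with an equivariant completely positive contractive section.
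\item[(P2)] \emph{Going down} \cite{CEO}, \cite[Theorem 5.1]{Ec}. If $x$ induces isomorphisms $K_*(C^*(F,D))\to K_{*+i}(C^*(F,D'))$ for all finite subgroups $F\subseteq G$, then it induces an isomorphism $K_*^G(\uE G,D)\to K^G_{*+i}(\uE G,D')$. (This is a Mayer--Vietoris argument over the cells of $\uE G$.)
\item[(P3)] \emph{Induction} \cite[Section 2]{CE}. For a subgroup $G'\subseteq G$ and a $G'$-algebra $D$, the map $\mu_G$ is bijective for $\Ind_{G'}^GD$ if and only if $\mu_{G'}$ is bijective for $D$.
\item[(P4)] \emph{Continuity} \cite[Section 7]{CE}. If $D$ is the closure of a directed union of invariant subalgebras $D_i$, then $\mu_G$ for $D$ is the direct limit of the maps $\mu_G$ for the $D_i$.
\end{enumerate}

The next lemma is also standard. We include the proof to show that $G$ need not be exact.

\begin{lem}\label{lem:MV}
Let $I$ and $J$ be invariant closed ideals of a separable $G$-algebra. If $\mu_G$ is bijective for $I$, $J$ and $I\cap J$, then it is bijective for $I+J$.
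\end{lem}

\begin{proof}
Let $E$ be the algebra of continuous paths in $I+J$ that start in $I$ and end in $J$. The inclusion $I\cap J\to E$ of constant paths is an isomorphism on $K$-theory, because $E/C([0,1],I\cap J)$ is a direct sum of two cones. The same holds after taking the crossed product by any subgroup $G'$. Indeed, $C^*(G',E)$ is the path algebra of the ideals $C^*(G',I)$ and $C^*(G',J)$, and their intersection equals their product, which is $C^*(G',I\cap J)$. By (P2), the inclusion therefore induces isomorphisms on both sides of $\mu_G$, so $\mu_G$ is bijective for $E$. Now apply (P1) and the five lemma to
\[
0\to C_0((0,1),I+J)\to E\to I\oplus J\to0,
\]
where linear interpolation provides the section.
\end{proof}

\section{A Bott periodicity}\label{sec:bott}

In this section we attach a proper $\Gamma$-algebra and a Bott element to a coarse embedding of $\Gamma$. We then compute the restriction of this element to finite subgroups.

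\subsection{Quadratic forms associated with a coarse embedding}
Let $\varphi\colon\Gamma\to\mathscr H$ be a coarse embedding into a complex Hilbert space. Thus $\sup_\gamma\|\varphi(\gamma g)-\varphi(\gamma)\|$ is finite for each $g$, and $\inf_\gamma\|\varphi(\gamma g)-\varphi(\gamma)\|$ tends to infinity as $g$ leaves finite sets. Replace $\varphi(g)$ by $(\varphi(g),\delta_g)\in\mathscr H\oplus\ell^2(\Gamma)$, which preserves these conditions, and extend $\varphi$ linearly to the group ring $\bC[\Gamma]$. Put
\[
W=\Big\{v\in\bC[\Gamma]:\sum_g v_g=0\Big\},\qquad
V=\Big\{v\in\bC[\Gamma]:\sum_g v_g\in\bR\Big\}.
\]
We regard these as real vector spaces on which $\Gamma$ acts by left translation. The complex structure of $W$ will be used only in Section \ref{sec:finite}. Call $a\in V$ a \emph{base point} if $\sum_g a_g=1$. In that case $V=W\oplus\bR a$. Every group element, in particular the identity $e$, is a base point.

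For $w\in W$, let
\[
\ell_-(w)=\inf_{\gamma\in\Gamma}\|\varphi(\gamma w)\|,\qquad
\ell_+(w)=\sup_{\gamma\in\Gamma}\|\varphi(\gamma w)\|.
\]
Both functions are $\Gamma$-invariant. Since $w=\sum_g w_g(g-e)$, we have
\begin{equation}\label{eq:ell}
\|w\|_{\ell^2}\le\ell_-(w)\le\ell_+(w)<\infty,\qquad\text{and}\qquad \ell_-(g-e)\to\infty\ \text{ as }g\to\infty.
\end{equation}

\begin{defn}
Let $Z$ be the set of positive semidefinite real quadratic forms $q$ on $V$ such that
\[
\ell_-(w)^2\le q(w)\le\ell_+(w)^2\qquad\text{for all }w\in W.
\]
Give $Z$ the topology of pointwise convergence and the action $(gq)(v)=q(g^{-1}v)$. Write $|v|_q$ for the seminorm $q(v)^{1/2}$.
\end{defn}

A form $q\in Z$ records a coarse embedding of $\Gamma$ together with the position of the origin. The set $Z$ is convex, and it contains $\|\varphi(\cdot)\|^2$. It is second countable, since $V$ has a countable basis.

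\begin{lem}\label{lem:Z}
For every base point $a$, the function $q\mapsto|a|_q$ is proper on $Z$. The space $Z$ is locally compact, and $\Gamma$ acts on it properly.
\end{lem}

\begin{proof}
If $|a|_q\le R$, then $|w+sa|_q\le\ell_+(w)+|s|R$ for all $w\in W$ and $s\in\bR$. So $\{q\in Z:|a|_q\le R\}$ is a closed subset of a product of compact intervals. This proves the first two assertions. If $q$ and $g^{-1}q$ both lie in this set for $a=e$, then
\[
\ell_-(g-e)\le|g-e|_q\le|g|_q+|e|_q\le2R.
\]
By \eqref{eq:ell}, this leaves finitely many $g$.
\end{proof}

\subsection{The $\Gamma$-$C^*$-algebra and its Bott element}
Let $\Cl(q)$ be the Clifford $C^*$-algebra of a positive semidefinite form $q$. It is the universal unital $C^*$-algebra generated by self-adjoint elements $c_q(v)$, real-linear in $v$, with $c_q(v)^2=q(v)$. In particular $\|c_q(v)\|=|v|_q$, so null vectors give zero. The Clifford algebra of a subspace embeds in that of the whole space. We ignore the grading, and we write $c(v)$ for the section $q\mapsto c_q(v)$.

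\begin{defn}
Let $\cA$ be the closed linear span, in the $C^*$-algebra $\prod_{q\in Z}\Cl(q)$ of bounded sections, of the sections
\begin{equation}\label{eq:gen}
f\,c(v_1)\cdots c(v_n),\qquad f\in C_c(Z),\quad n\ge0,\quad v_i\in V.
\end{equation}
\end{defn}

This is a separable $C^*$-algebra. It contains $C_0(Z)$ in its centre, and $C_0(Z)\cA$ is dense in $\cA$. The isomorphisms $\Cl(q)\to\Cl(gq)$ given by $c_q(v)\mapsto c_{gq}(gv)$ define an action of $\Gamma$ on $\cA$. It extends the action on $C_0(Z)$ and takes $c(v)$ to $c(gv)$.

For a base point $a$, let $\langle a\rangle$ be the function $q\mapsto(1+q(a))^{1/2}$, and put
\[
T_a=c(a)/\langle a\rangle .
\]
This is a self-adjoint multiplier of $\cA$ of norm at most $1$, and $g\cdot T_a=T_{ga}$.

\begin{lem}\label{lem:T}
For all base points $a$ and $b$, the elements $1-T_a^2$ and $T_a-T_b$ belong to $\cA$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Z}, $1-T_a^2=\langle a\rangle^{-2}$ lies in $C_0(Z)$. Next,
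\[
T_a-T_b=\frac{c(a-b)+(\langle b\rangle-\langle a\rangle)T_b}{\langle a\rangle}.
\]
At any $q$, each of the two terms in the numerator has norm at most $|a-b|_q\le\ell_+(a-b)$. So the numerator is a bounded multiplier of $\cA$, while $\langle a\rangle^{-1}\in C_0(Z)\subseteq\cA$.
\end{proof}

Thus $(\cA,T_e)$ is an odd equivariant Kasparov cycle. Its class is the \emph{Bott element}
\[
\beta\in KK_1^\Gamma(\bC,\cA).
\]

\subsection{Restriction to finite subgroups}\label{sec:finite}
Let $U$ be a finite-dimensional unitary representation of a finite group $F$. Let $\Lambda U$ be its complex exterior algebra, with grading operator $\varepsilon$, and let $\kappa(u)$ be exterior multiplication by $u$ plus its adjoint. Then $\kappa(u)^2=\|u\|^2$, and $\kappa(u)$ anticommutes with $\varepsilon$. The map $\kappa$ identifies the Clifford algebra of the real Euclidean space $U$ with $\End(\Lambda U)$. The cycle in the following theorem is the product of the Bott classes of $U$ and $\bR$.

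\begin{thm}[Bott periodicity \cite{At}, {\cite[Section 5]{Ka80}}]\label{thm:bott}
Multiplication by
\[
\frac{\kappa(u)+t\varepsilon}{\sqrt{1+\|u\|^2+t^2}}
\]
on $C_0(U\times\bR,\Lambda U)$ defines an invertible element of $KK_1^F(\bC,C_0(U\times\bR))$.
\end{thm}

\begin{prop}\label{prop:bott}
Let $F\subseteq\Gamma$ be a finite subgroup. Then $\cA$ is the closure of a directed union of $F$-invariant subalgebras $\cA_S$ with invertible classes $\beta_S\in KK^F_1(\bC,\cA_S)$. The inclusions carry these classes to one another and to the restriction of $\beta$.
\end{prop}

\begin{proof}
\emph{Step 1: the subalgebras.} Fix the $F$-invariant base point $a=|F|^{-1}\sum_{g\in F}g$. Let $S$ range over the finite subsets of $\Gamma$ with $F\subseteq S=FS$. Let $W_S\subseteq W$ and $V_S=W_S\oplus\bR a\subseteq V$ consist of the vectors supported in $S$, and let $Z_S=\{q|_{V_S}:q\in Z\}$. The restriction map $Z\to Z_S$ is proper by Lemma \ref{lem:Z}, so $C_c(Z_S)\subseteq C_c(Z)$.

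Let $\cA_S$ be the closed span of the sections \eqref{eq:gen} with $f\in C_c(Z_S)$ and $v_i\in V_S$. We may view its elements as sections of the Clifford algebras of the forms in $Z_S$. By the Stone--Weierstrass theorem, $\bigcup_S C_c(Z_S)$ is dense in $C_0(Z)$. In \eqref{eq:gen} we can write $f=ff_0$ with $f_0$ in some $C_c(Z_S)$ and approximate the first factor. Hence $\bigcup_S\cA_S$ is dense in $\cA$.

Put $\beta_S=[\cA_S,T_a]$. All the inclusions are nondegenerate, so they carry the classes $\beta_S$ to one another and to $[\cA,T_a]$. By Lemma \ref{lem:T}, the last class is the restriction of $\beta$. We now fix $S$ and show that $\beta_S$ is invertible.

\emph{Step 2: coordinates on $Z_S$.} Let $X=\{q|_{W_S}:q\in Z\}$. This is a nonempty, convex, $F$-invariant set of forms, all positive definite by \eqref{eq:ell}. We claim that $Z_S$ consists of all positive semidefinite forms $q'$ on $V_S$ with $q'|_{W_S}\in X$. Indeed, choose $q\in Z$ agreeing with $q'$ on $W_S$, and let $W'$ be the $q$-orthogonal complement of $W_S$ in $W$. The orthogonal sum of $q'$ and $q|_{W'}$ is a form on $V=V_S\oplus W'$ that agrees with $q$ on $W$. So it lies in $Z$, as required. In particular, every form in $X$ extends to some $q\in Z$ with $q(a)=0$. Therefore $X$ is compact by Lemma \ref{lem:Z}.

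Give $W_S$ the $\ell^2$-norm. For $k\in X$, let $P_k$ be the positive definite real-linear operator on $W_S$ with $k(w)=\|P_kw\|^2$. It depends continuously and $F$-equivariantly on $k$. For
\[
y=(k,u,t)\in Y:=X\times W_S\times\bR,\qquad\text{put}\qquad q_y(w+sa)=\|P_kw+su\|^2+s^2t^2.
\]
Completing the square shows that each positive semidefinite extension of $k$ has this form for a unique $u$ and a unique $|t|$. The continuous surjection $Y\to Z_S$, $y\mapsto q_y$, is proper because $q_y(a)=\|u\|^2+t^2$. It therefore identifies $C_c(Z_S)$ with the functions in $C_c(Y)$ that are even in $t$.

\emph{Step 3: the algebra $\cA_S$.} Write $\Lambda=\Lambda W_S$. The formula
\[
\rho_y\big(c_{q_y}(w+sa)\big)=\kappa(P_kw+su)+st\varepsilon
\]
respects the Clifford relation, so it defines a representation $\rho_y$ of $\Cl(q_y)$ on $\Lambda$. The images of the elements $c_{q_y}(w)$ already generate $\End(\Lambda)$. If $t=0$, then $V_S$ modulo null vectors is $W_S$, and $\rho_y$ is faithful. If $t\ne0$, then $q_y$ is definite of odd dimension, so $\Cl(q_y)$ has exactly two irreducible representations. These are $\rho_{(k,u,t)}$ and $\rho_{(k,u,-t)}$, which are inequivalent because they agree on every $c_{q_y}(w)$ and differ on $c_{q_y}(a)$. Thus the $\rho_y$ together define an injective $F$-equivariant $*$-homomorphism
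\[
\rho\colon\cA_S\to C_0(Y,\End(\Lambda)).
\]

We check that $\rho$ is onto. Let $f$ range over the functions in $C_c(Y)$ that are even in $t$. The image of $\rho$ contains all $f$ and all $f\kappa(P_kw)$. The entries of $P_k^{-1}$ are continuous in $k$, so it contains all $f\kappa(w)$, and hence all of $f\End(\Lambda)$. It then contains $ft\varepsilon=\rho(fc(a))-f\kappa(u)$, and hence all of $ft\End(\Lambda)$. The functions $f$ and $ft$ span a dense subalgebra of $C_0(Y)$ by the Stone--Weierstrass theorem. So $\rho$ is an isomorphism.

\emph{Step 4: the class $\beta_S$.} The isomorphism $\rho$ carries $T_a$ to the operator of Theorem \ref{thm:bott} for $U=W_S$, which does not involve $k$. Under the Morita equivalence of $\End(\Lambda)$ with $\bC$, the class $\beta_S$ is therefore the image of that invertible class under
\[
C_0(W_S\times\bR)\to C_0(X\times W_S\times\bR).
\]
This map is an $F$-homotopy equivalence, since the compact convex set $X$ contracts linearly to an $F$-fixed point. Hence $\beta_S$ is invertible.
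\end{proof}

\section{Proofs of the main results}\label{sec:main}

In this section $\Gamma$ is coarsely embeddable, and $Z$, $\cA$ and $\beta$ are as above. We first study the assembly map of $G$ alone, and then compare it with that of $\Gamma$.

\subsection{The assembly map of a single group}
In this subsection $B$ may be any unital $C^*$-algebra with trivial action. Let $J=C^*(G,\cA\otimes B)$, and let $\lambda\colon C^*(G,B)\to\Mult(J)$ be the canonical map into its multiplier algebra. Put $p=\frac12(1+T_e)\otimes1$. By Lemma \ref{lem:T}, modulo $J$ the element $p$ is a projection commuting with the image of $\lambda$. So $x\mapsto p\lambda(x)$ is a $*$-homomorphism into $\Mult(J)/J$. Composing it with the boundary map in $K$-theory gives
\[
\beta_G\colon K_*(C^*(G,B))\to K_{*+1}(C^*(G,\cA\otimes B)).
\]
For separable $B$ this is, up to a sign convention, the product with the descent of the class $h^*\beta\otimes1_B\in KK_1^G(B,\cA\otimes B)$.

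\begin{prop}\label{prop:single}
If $h$ has the good kernel property for the completion in use, then
\[
\beta_G\circ\mu_G\colon K_*^G(\uE G,B)\to K_{*+1}(C^*(G,\cA\otimes B))
\]
is an isomorphism.
\end{prop}

\begin{proof}
Since $\beta_G$ is natural in $B$, we may assume by (P4) that $B$ is separable. Put $D=\cA\otimes B$. By (P1), our map is, up to sign, the composite
\[
K_*^G(\uE G,B)\xrightarrow{\ h^*\beta\otimes1_B\ }K_{*+1}^G(\uE G,D)\xrightarrow{\ \mu_G\ }K_{*+1}(C^*(G,D)).
\]
We show that both arrows are bijective.

Let $F\subseteq G$ be a finite subgroup, and apply Proposition \ref{prop:bott} to $h(F)$. The classes $h^*\beta_S\otimes1_B$ are invertible, so they induce compatible isomorphisms from $K_*(C^*(F,B))$ to $K_{*+1}(C^*(F,\cA_S\otimes B))$. Their direct limit is the map induced by $h^*\beta\otimes1_B$. By (P2), the first arrow is bijective.

For an open set $U\subseteq Z$, let $D(U)$ be the ideal $\overline{C_0(U)D}$. Unions and intersections of open sets correspond to sums and intersections of these ideals. By properness, a point of $Z$ with stabilizer $F\subseteq\Gamma$ has an $F$-invariant open neighbourhood $O$ with $\gamma O\cap O=\emptyset$ for all $\gamma\notin F$. Call a $G$-invariant open set $U$ \emph{small} if it lies in $G\cdot O$ for some such $O$. It is then the disjoint union of the translates of $U\cap O$ indexed by $G/h^{-1}(F)$, so
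\[
D(U)\cong\Ind_{h^{-1}(F)}^G D(U\cap O).
\]
Since $F$ is finite, $h^{-1}(F)$ contains $\ker(h)$ with finite index. By the good kernel property and (P3), $\mu_G$ is bijective for $D(U)$.

An intersection of two small sets is small. So Lemma \ref{lem:MV} and induction on $n$ show that $\mu_G$ is bijective for $D(U_1\cup\dots\cup U_n)$ whenever the $U_i$ are small. The small sets cover $Z$, so the second arrow is bijective by (P4).
\end{proof}

\subsection{The maximal and reduced relative assembly maps}
We return to the two cases of Section \ref{sec:rel}.

\begin{prop}\label{prop:pair}
Under the hypotheses of Theorem \ref{thmA} (resp.\ Theorem \ref{thmB}), the following hold in the maximal (resp.\ reduced) diagram \eqref{eq:ladder}.
\begin{enumerate}
\item[(a)] The map $\mu_G$ is injective.
\item[(b)] If $\mu_\Gamma(y)$ lies in the image of the lower map $h_*$, then $y$ lies in the image of the upper map $h_*$.
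\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:single} to $h$ with coefficients $B$, and to the identity of $\Gamma$ with coefficients $B\otimes B$. We find that $\beta_G\mu_G$ and $\beta_\Gamma\mu_\Gamma$ are bijective. This gives (a).

The map $h_\cA$ of \eqref{eq:hD} extends to the multiplier algebras. The extension takes $p$ to $p$ and satisfies $h_\cA\lambda=\lambda h_\bC$, as one sees on the generators. By naturality of the boundary map,
\[
\beta_\Gamma h_*=(h_\cA)_*\beta_G .
\]
Suppose that $\mu_\Gamma(y)=h_*(z)$. Choose $w\in K^G_*(\uE G,B)$ with $\beta_G\mu_G(w)=\beta_G(z)$. Then
\[
\beta_\Gamma\mu_\Gamma(y-h_*w)=\beta_\Gamma h_*(z-\mu_Gw)=(h_\cA)_*\beta_G(z-\mu_Gw)=0.
\]
Hence $y=h_*w$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Suppose that $\mu(x)=0$ in \eqref{eq:ladder}. Then $\mu_G(\partial x)=0$, so $\partial x=0$ by (a), and $x=j(y)$ for some $y$. Since $j\mu_\Gamma(y)=\mu(x)=0$, the class $\mu_\Gamma(y)$ lies in the image of $h_*$. By (b), so does $y$. Hence $x=j(y)=0$.
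\end{proof}

\section{Application to the relative Novikov conjecture}\label{sec:app}

In this section we prove Theorem \ref{thmC} by repeating the last diagram chase in $L$-theory. This avoids constructing a relative index for the signature operator.

Let $n=\dim M$, and let $h\colon G\to\Gamma$ be the map $\pi_1(\partial M)\to\pi_1(M)$. For a group $\pi$, put $\cH_n(\pi)=\bigoplus_{k\ge0}H_{n-4k}(B\pi;\bQ)$. Define $\cH_n(G,\Gamma)$ in the same way from the relative homology of $BG\to B\Gamma$. Let $\sigma(M)\in\cH_n(G,\Gamma)$ be the image of the dual $L$-class $\mathcal L(M)\cap[M,\partial M]$. Define $\sigma(M')$ likewise, identifying fundamental groups by the given equivalence. The relative higher signatures are the pairings of these classes with relative cohomology, so we must show that $\sigma(M)=\sigma(M')$.

We use three classical facts, valid for all groups.
\begin{enumerate}
\item[(S1)] There are assembly maps $A$ from $\cH_*(G)$, $\cH_*(\Gamma)$ and $\cH_*(G,\Gamma)$ to the rationalized Wall groups of $G$, $\Gamma$ and $h$, which form a map of long exact sequences. The rational surgery obstruction of a degree one normal map $(M,\partial M)\to(M',\partial M')$ is $\frac18A(\sigma(M)-\sigma(M'))$. It vanishes for a homotopy equivalence of pairs \cite{Wa,Ra}.
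\item[(S2)] There is a map $\sign\colon L_n(\pi)\otimes\bQ\to K_n(C^*_{max}(\pi))\otimes\bQ$, natural in $\pi$, with $\sign\circ A=\mu_\pi\circ\iota$ \cite{Ka95,Ro}. Here $\iota\colon\cH_n(\pi)\to K_n^\pi(\uE\pi)\otimes\bQ$ is the inverse Chern character of $B\pi$, rescaled by a nonzero constant in each degree and followed by the map induced by $E\pi\to\uE\pi$.
\item[(S3)] The map $\iota$ has a left inverse that is natural in $\pi$. It comes from the natural map $K_*^\pi(\uE\pi)\to K_*(\uE\pi/\pi)$ and the rational homology equivalence $B\pi\to\uE\pi/\pi$; see also \cite{Ma}.
\end{enumerate}

For hyperbolic kernels we need one more observation.

\begin{lem}\label{lem:hyp}
If $N$ is a non-elementary hyperbolic normal subgroup of $G$, then the map $H_*(G;\bQ)\to H_*(G/N;\bQ)$ is surjective.
\end{lem}

\begin{proof}
A homomorphism with finite kernel and image of finite index is surjective on rational homology. We first treat two special cases.

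(i) Suppose that $N$ is virtually free or virtually a closed surface group. Then $N$ has a characteristic subgroup $N_0$ of finite index with a finite classifying space of nonzero Euler characteristic $\chi$. Over each finite subcomplex of $B(G/N_0)$, the transfer \cite{BG} of the fibration $BG\to B(G/N_0)$ followed by the projection is multiplication by $\chi$ on homology. So $G\to G/N_0$ is surjective on rational homology, and hence so is $G\to G/N$.

(ii) Suppose that $G\to\Out(N)$ has finite image. Then the centralizer of $N$ in $G$ maps onto a subgroup of finite index in $G/N$. The kernel is the centre of $N$, which is finite, and the claim follows.

In general, suppose that $R\subseteq N$ is a non-elementary hyperbolic subgroup that is its own normalizer in $N$, and that its images under $\Aut(N)$ form finitely many conjugacy classes. The normalizer $G_1$ of $R$ in $G$ then maps onto a subgroup of finite index in $G/N$, with kernel $R$. So we may replace $(G,N)$ by $(G_1,R)$.

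By \cite{Du}, $N$ is the fundamental group of a finite graph of groups with finite edge groups and finite or one-ended vertex groups. If all vertex groups are finite, (i) applies. Otherwise let $R$ be a one-ended vertex group. It is quasiconvex, hence hyperbolic. It fixes a unique vertex of the Bass--Serre tree, so it is its own normalizer. The conjugates of the one-ended vertex groups are the maximal finitely generated one-ended subgroups, so $\Aut(N)$ permutes them. We may thus assume that $N$ is one-ended, and by (i) that it is not virtually a surface group.

Now $N$ acts on Bowditch's $\Aut(N)$-invariant JSJ tree \cite{Bo}, with finite quotient, two-ended edge stabilizers and a non-elementary quasiconvex vertex stabilizer $R$. Again $R$ fixes a unique vertex, so we may replace $N$ by $R$. Either $R$ is hanging Fuchsian, hence virtually free, or $R$ is rigid. In the rigid case, the automorphisms of $N$ that preserve $R$ have finite image in $\Out(R)$; see \cite[Proposition 2.3 and Section 5]{Le} or \cite[Section 4.1]{GL}. So (i) or (ii) applies to $(G_1,R)$.
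\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By (S1), it suffices to show that $A$ is injective on $\cH_n(G,\Gamma)$. The chase that proved Theorems \ref{thmA} and \ref{thmB} reduces this to two statements:
\begin{enumerate}
\item[(a$'$)] $A$ is injective on $\cH_{n-1}(G)$;
\item[(b$'$)] if $y\in\cH_n(\Gamma)$ and $A(y)=h_*(z)$ with $z\in L_n(G)\otimes\bQ$, then $y\in h_*\cH_n(G)$.
\end{enumerate}
By Example \ref{eg} and Proposition \ref{prop:single} with $B=\bC$, the reduced assembly map of $G$ is injective. Hence so is the maximal one, and (a$'$) follows from (S2) and (S3).

For (b$'$), suppose first that $h$ has the maximal good kernel property. By (S2), $\mu_\Gamma(\iota y)=h_*\sign(z)$. Clearing denominators and applying Proposition \ref{prop:pair}(b), we get $\iota y=h_*w$ for some $w\in K^G_n(\uE G)\otimes\bQ$. The natural left inverse in (S3) then gives $y\in h_*\cH_n(G)$. This covers a-T-menable kernels, including the elementary hyperbolic ones.

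Finally, let $\ker(h)$ be non-elementary hyperbolic. The class $A(y)$ comes from $L_n(h(G))\otimes\bQ$, and the inclusion $h(G)\to\Gamma$ has the maximal good kernel property. By the preceding paragraph, $y$ comes from $\cH_n(h(G))$. By Lemma \ref{lem:hyp}, it comes from $\cH_n(G)$.
\end{proof}

\begin{rmk}
In \cite{DTXY}, hyperbolic kernels are handled by combining Theorem \ref{thmB} with the homotopy invariance of a reduced relative index. The invariance proof is written out there for the maximal index. In the reduced case, $h_\bC$ twists by the flat $\cM$-bundle on $\partial M$ defined by $\phi$. This need not extend to a flat bundle on $M$, and we do not see how to carry that proof over. This is why we use Lemma \ref{lem:hyp}. We neither use nor reprove the invariance statement \cite[Theorem C]{DTXY}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

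\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. \textbf{33} (1976), 107--133.

\bibitem{Bo} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem{CE} J.~Chabert and S.~Echterhoff, \emph{Permanence properties of the Baum--Connes conjecture}, Doc. Math. \textbf{6} (2001), 127--183.

\bibitem{CEO} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono, \emph{Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{14} (2004), 491--528.

\bibitem{DTXY} J.~Deng, G.~Tian, Z.~Xie and G.~Yu, \emph{$K$-theory of relative group $C^*$-algebras and the relative Novikov conjecture}, arXiv:2110.10859.

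\bibitem{Du} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{Ec} S.~Echterhoff, \emph{Bivariant $KK$-theory and the Baum--Connes conjecture}, arXiv:1703.10912.

\bibitem{EM} H.~Emerson and R.~Meyer, \emph{Dualizing the coarse assembly map}, J. Inst. Math. Jussieu \textbf{5} (2006), 161--186.

\bibitem{GWY} S.~Gong, J.~Wu and G.~Yu, \emph{The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert--Hadamard spaces}, Geom. Funct. Anal. \textbf{31} (2021), 206--267.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{9} (2015), 599--663.

\bibitem{Hi} N.~Higson, \emph{Bivariant $K$-theory and the Novikov conjecture}, Geom. Funct. Anal. \textbf{10} (2000), 563--581.

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

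\bibitem{HKT} N.~Higson, G.~Kasparov and J.~Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998), 1--40.

\bibitem{Ka80} G.~Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{Ka88} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Ka95} G.~Kasparov, \emph{$K$-theory, group $C^*$-algebras, and higher signatures (conspectus)}, in Novikov Conjectures, Index Theorems and Rigidity, Vol.~1, Cambridge Univ. Press, 1995.

\bibitem{Ku} Y.~Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles I: The relative Mishchenko--Fomenko index}, arXiv:1807.03181.

\bibitem{La} V.~Lafforgue, \emph{La conjecture de Baum--Connes \`a coefficients pour les groupes hyperboliques}, J. Noncommut. Geom. \textbf{6} (2012), 1--197.

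\bibitem{Le} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{Ma} M.~Matthey, \emph{The Baum--Connes assembly map, delocalization and the Chern character}, Adv. Math. \textbf{183} (2004), 316--379.

\bibitem{Ra} A.~Ranicki, \emph{Algebraic $L$-Theory and Topological Manifolds}, Cambridge Univ. Press, 1992.

\bibitem{Ro} J.~Rosenberg, \emph{Analytic Novikov for topologists}, in Novikov Conjectures, Index Theorems and Rigidity, Vol.~1, Cambridge Univ. Press, 1995.

\bibitem{STY} G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{TXY} G.~Tian, Z.~Xie and G.~Yu, \emph{Strong relative Novikov conjecture for coarsely embeddable groups}, arXiv:2310.00379.

\bibitem{Tu99} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

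\bibitem{Tu04} J.-L. Tu, \emph{The gamma element for groups which admit a uniform embedding into Hilbert space}, Oper. Theory Adv. Appl. \textbf{153}, Birkh\"auser, 271--286.

\bibitem{Wa} C.~T.~C. Wall, \emph{Surgery on Compact Manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem{WY} R.~Willett and G.~Yu, \emph{Higher Index Theory}, Cambridge Univ. Press, 2020.

\bibitem{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
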